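# Asynchronous CDMA Systems with Random Spreading: A Short Proof of the Large-System SINR Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cottatellucci, Müller, and Debbah expressed the limiting signal to interference and noise ratio (SINR) of the linear minimum mean square error (MMSE) detector in chip-asynchronous code division multiple access (CDMA) through a matrix-valued fixed point equation. We give a short, self-contained proof of their theorem.

Every user is first replaced by colored noise whose strength is read off from a solution of the equation. The users are then put back one at a time, and a single scalar recursion controls the error. Uniqueness of the solution is a by-product. The proof needs no stability analysis of the equation, no analytic continuation, and no martingale inequality. Its only probabilistic estimate is the variance of a quadratic form. It yields mean-square convergence, uniformly over the users, and also covers non-Gaussian chips.

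*Index Terms:* Asynchronous CDMA, effective interference, fixed point equation, linear MMSE detector, random matrix theory, random spreading, replacement method.

## I. Introduction

With random spreading, the performance of a large CDMA system becomes deterministic. For synchronous users, Tse and Hanly [2] described the linear MMSE detector by a scalar equation in which each user contributes an *effective interference*. Cottatellucci, Müller, and Debbah [1, Theorem 1] extended this description to chip-asynchronous users with a general chip waveform and oversampling. The unknown then becomes a matrix-valued function of frequency. Their results on excess bandwidth and spectral efficiency build on this theorem.

The proof in [1] passes to the frequency domain and appeals to Girko's theory of block random matrices [3]. It quotes from that theory the convergence of the resolvent blocks, the canonical equations, and the uniqueness of their solution.

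More direct arguments exist for related models. Bai and Silverstein [4] treat the frequency-independent version of the equation. Wagner, Couillet, Debbah, and Slock [5] and Louart [6] obtain deterministic equivalents for independent columns with different covariance matrices, which is the structure met here. Yaskov [7] gives a short proof for isotropic columns, where the equation is a quadratic. These arguments have two stages. Resolvent traces are shown to satisfy the equation approximately, and a separate uniqueness or stability argument then shows that they are close to its solution.

The present proof belongs to another line of work, which goes back to the successive rank-one perturbations of Marchenko and Pastur [8] and to Lindeberg's replacement method [9]. Its closest precedent is due to Cheng and Montanari [10, Section 7]. For identically distributed samples, they add one sample at a time while lowering a multiple of the common covariance matrix. They choose that multiple adaptively so that resolvent traces nearly form a martingale. Louart [6] uses successive replacements of classes of columns, together with a stability estimate.

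The idea of interpolating is therefore not new. Our contribution is the observation that the weights can be fixed in advance, one per user, from *any* solution of the limiting equation. The triangle inequality then suffices to add up the errors. This removes both the second stage of the usual argument and the adaptive weights and martingale analysis of [10]. The two other ingredients, a variance bound [11] and a monotone iteration familiar from power control [12], are standard and are proved below.

Section II explains the argument. Sections III and IV fix the notation and the model. Section V states the theorem, Section VI treats irregular spectra, and Section VII concludes. The complete proof of the theorem occupies Appendices A and B.

## II. Main Results

Let $N$ be the spreading factor, and let user $m$ have a signature $h_m$ with covariance matrix $R_m$. Suppose that the noise and interference already present have inverse covariance $P$. Adding user $m$ lowers $P$ by

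$$\frac{Ph_mh_m^HP}{1+h_m^HPh_m},$$

where $h_m^HPh_m$ is the SINR of that user. Adding instead noise of covariance $R_m/(1+g_m)$ lowers $P$ by approximately

$$\frac{PR_mP}{1+g_m}.$$

If the SINR of user $m$ is close to $g_m$, the two operations have nearly the same effect on every other user.

The fixed point equation provides numbers $g_k$ such that, when *all* users are replaced by noise in this way, a user with covariance $R_k$ would see an SINR close to $g_k$. We start from that system and restore the true users in turn. Each exchange multiplies the error by at most $1+O(1/N)$ and adds $O(N^{-3/2})$. There are $O(N)$ exchanges, so the total amplification is bounded and no contraction property is needed. Lemma 2 makes this precise.

The argument applies to every solution of the equation. All solutions thus predict the same SINRs, and this forces them to coincide.

## III. Notation and Some Useful Definitions

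For a matrix or vector $A$, we write $|A|$ for the largest singular value and $\|A\|_F$ for the Frobenius norm. For a scalar random variable, $\|X\|_2=(\mathrm E|X|^2)^{1/2}$. The imaginary unit is $j$.

Let $\Omega_n=2\pi n/N$. The intervals $[\Omega_n,\Omega_{n+1})$ are called *cells*. The unitary Fourier matrix $F$ has entries $N^{-1/2}e^{jp\Omega_n}$, $0\le p,n<N$.

**Definition 1.** For a $2\pi$-periodic function $f:\mathbb R\to\mathbb C^r$, the $r$-block-wise circulant matrix with symbol $f$ is the $rN\times N$ matrix

$$\mathcal C_N(f)=(F\otimes I_r)\,\mathrm{diag}\big(f(\Omega_0),\dots,f(\Omega_{N-1})\big)\,F^H. \tag{1}$$

This is the factorized form used in [1]. It shows that $|\mathcal C_N(f)|\le\sup|f|$.

## IV. System Model

We use the discrete-time model of [1], with $K$ users, chip interval $T_c$, and $r$ samples per chip. User $k$ has amplitude $a_k\in\mathbb C$, delay $\tau_k\in[0,T_c)$, and spreading sequence $s_k\in\mathbb C^N$. The spreading sequences are independent of each other and of the amplitudes and delays.

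The spectrum $\Phi$ of the filtered chip waveform is bounded and has bounded support. Define

$$\phi(\Omega,\tau)=\frac1{T_c}\sum_{\nu\in\mathbb Z}e^{j\tau(\Omega+2\pi\nu)/T_c}\,\Phi^*\Big(\frac{\Omega+2\pi\nu}{T_c}\Big),$$

$$\Delta(\Omega,\tau)=\Big(\phi(\Omega,\tau),\ \phi\big(\Omega,\tau-\tfrac{T_c}{r}\big),\ \dots,\ \phi\big(\Omega,\tau-\tfrac{(r-1)T_c}{r}\big)\Big)^T.$$

Only finitely many $\nu$ contribute when $\Omega$ ranges over a bounded set. Hence $\Delta$ is bounded, $2\pi$-periodic in $\Omega$, and continuous in $\tau$. Comparing the sums term by term gives, for some constant $L$,

$$\sup_{0\le\tau\le T_c}|\Delta(\Omega',\tau)-\Delta(\Omega,\tau)|\le L|\Omega'-\Omega|+L\sum_\nu\Big|\Phi\Big(\frac{\Omega'+2\pi\nu}{T_c}\Big)-\Phi\Big(\frac{\Omega+2\pi\nu}{T_c}\Big)\Big|. \tag{2}$$

The received signature of user $k$ is

$$h_k=a_k\boldsymbol\Phi_ks_k,\qquad \boldsymbol\Phi_k=\mathcal C_N\big(\Delta(\cdot,\tau_k)\big). \tag{3}$$

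The sampled noise is white with variance $\sigma^2=rN_0/T_c>0$.

Since (1) samples the spectrum at points, $\Phi$ is understood to be Riemann integrable, that is, continuous almost everywhere. This convention is tacit in [1], where sums over the $\Omega_n$ are replaced by integrals. It holds for all absolutely integrable pulses and for sinc pulses. Section VI shows that point sampling requires some such convention, and then treats every bounded measurable $\Phi$.

## V. Linear MMSE Detection

The linear MMSE detector for user $k$ achieves

$$\mathrm{SINR}_k=h_k^H\Big(\sigma^2I+\sum_{i\ne k}h_ih_i^H\Big)^{-1}h_k. \tag{4}$$

**Theorem 1.** *In the model of Section IV, let $K,N\to\infty$ with $K/N\to\beta<\infty$ and $r$ fixed. Assume the following, with constants $\kappa\ge2$ and $\Lambda$ that do not depend on $N$.*

1. *The entries of each $s_k$ are independent, with mean zero, variance $1/N$, and fourth absolute moment at most $\kappa/N^2$.*
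2. *The powers satisfy $|a_k|^2\le\Lambda$.*
3. *Almost surely, the empirical distribution of the pairs $(|a_k|^2,\tau_k)$ converges weakly to a non-random distribution $\mu$.*

*Then the equation*

$$\Upsilon^{-1}(\Omega)=\sigma^2I_r+\beta\int\frac{\lambda\,\Delta(\Omega,\tau)\Delta^H(\Omega,\tau)\,\mathrm d\mu(\lambda,\tau)}{1+\frac\lambda{2\pi}\int_{-\pi}^{\pi}\Delta^H(\Omega',\tau)\Upsilon(\Omega')\Delta(\Omega',\tau)\,\mathrm d\Omega'},\qquad-\pi<\Omega\le\pi, \tag{5}$$

*has exactly one measurable solution with positive definite $r\times r$ values. For almost every realization of the amplitudes and delays,*

$$\max_{k\le K}\ \mathrm E\,\Big|\mathrm{SINR}_k-\frac{|a_k|^2}{2\pi}\int_{-\pi}^{\pi}\Delta^H(\Omega,\tau_k)\Upsilon(\Omega)\Delta(\Omega,\tau_k)\,\mathrm d\Omega\Big|^2\longrightarrow0, \tag{6}$$

*where the expectation is over the spreading sequences. In particular, given $|a_k|^2$ and $\tau_k$, $\mathrm{SINR}_k$ converges in probability to the expression subtracted from it in (6).*

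The proof is given in Appendix B.

Circularly symmetric Gaussian chips satisfy the first assumption with $\kappa=2$, so the statement contains [1, Theorem 1]. Binary chips satisfy it as well.

## VI. Extension to General Chip Waveforms

Point samples do not determine the integrals of an arbitrary bounded function. Take $r=T_c=1$, $a_k=1$, and $\tau_k=0$. Let $\Phi$ be the indicator of $(-\pi,\pi]$, or else the indicator of the rational multiples of $\pi$ in that interval. Both choices give $\boldsymbol\Phi_k=I$ for every $N$. Yet the integral in (6) is positive for the first choice and zero for the second, so the formula cannot hold for both.

This obstruction comes only from point sampling. Let $\overline{\mathcal C}_N(f)$ be the matrix (1) with each $f(\Omega_n)$ replaced by the mean of $f$ over the $n$th cell. Let $\mathcal T_N(f)$ be the block Toeplitz matrix with blocks

$$\frac1{2\pi}\int_{-\pi}^{\pi}f(\Omega)e^{j(p-q)\Omega}\,\mathrm d\Omega,\qquad0\le p,q<N.$$

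Up to Fourier conventions, $\mathcal T_N(\Delta(\cdot,\tau_k))$ is the matrix of pulse samples that is approximated by a circulant one in [1].

**Corollary 1.** *Let $\Phi$ be any bounded measurable function with bounded support. Theorem 1 holds if $\mathcal C_N$ in (3) is replaced by $\overline{\mathcal C}_N$ or by $\mathcal T_N$.*

The corollary is derived in Appendix C.

## VII. Conclusions

Effective interference can be used as a method of proof. Exchanging a user for noise of covariance $R_k/(1+g_k)$ changes the SINRs of the others so little that all users can be exchanged in turn. This gives both the SINR formula of [1] and the uniqueness of the solution of its fixed point equation.

The price is a constant in Lemma 2 that grows rapidly with the load and the signal-to-noise ratio. This is immaterial for the large-system limit. For sharp finite-size bounds or vanishing noise, the finer methods of [6] and [10] remain preferable.

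## Appendix A. Useful Mathematical Tools

The first lemma is the second-moment case of a standard bound [11, Lemma 2.7].

**Lemma 1.** *If $s\in\mathbb C^N$ satisfies assumption 1 of Theorem 1, then every deterministic $N\times N$ matrix $C$ satisfies*

$$\Big\|s^HCs-\frac1N\mathrm{tr}\,C\Big\|_2\le\sqrt{\frac\kappa N}\,|C|.$$

*Proof.* Denote the entries of $s$ by $\xi_i$. The difference equals

$$\sum_iC_{ii}\Big(|\xi_i|^2-\frac1N\Big)+\sum_{i<l}\big(C_{il}\xi_i^*\xi_l+C_{li}\xi_l^*\xi_i\big).$$

Since the $\xi_i$ are independent and centered, the summands are pairwise orthogonal. Their second moments are at most $\kappa|C_{ii}|^2/N^2$ and $2(|C_{il}|^2+|C_{li}|^2)/N^2$, respectively. The total is at most $\kappa\|C\|_F^2/N^2\le\kappa|C|^2/N$. ∎

The second lemma is the core of the proof. It uses no circulant structure.

**Lemma 2.** *Let $h_k=B_ks_k$, $k=1,\dots,K$, where the $B_k$ are deterministic $M\times N$ matrices and the $s_k$ are independent and satisfy assumption 1 of Theorem 1. Put $R_k=B_kB_k^H/N$, and let $c\ge1$ satisfy $\sqrt\kappa\,|B_k|^2\le c\sigma^2$ for all $k$. For arbitrary numbers $g_1,\dots,g_K\ge0$, set*

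$$Q_0=\Big(\sigma^2I+\sum_{i=1}^K\frac{R_i}{1+g_i}\Big)^{-1},\qquad\delta_0=\max_k\big|\mathrm{tr}(R_kQ_0)-g_k\big|.$$

*Then the quantities (4) satisfy*

$$\max_k\|\mathrm{SINR}_k-g_k\|_2\le e^{c^2K/N}\Big(\delta_0+\frac{4c^2}{\sqrt N}\Big).$$

*Proof.* Dividing every $B_k$ by $\sigma$, we may assume $\sigma=1$. Since $R_k$ is positive semidefinite with trace at most $c$, every matrix $C$ satisfies

$$|R_k|\le\frac cN,\qquad|\mathrm{tr}(R_kC)|\le c\,|C|. \tag{7}$$

If $C$ is independent of $s_k$ and $|C|\le b$ for a constant $b$, then Lemma 1, applied conditionally on $C$, gives

$$\big\|h_k^HCh_k-\mathrm{tr}(R_kC)\big\|_2\le\frac{cb}{\sqrt N}. \tag{8}$$

Put $\varepsilon=2c^2/\sqrt N$. For $0\le m\le K$, restore the first $m$ users:

$$Q_m=\Big(I+\sum_{i\le m}h_ih_i^H+\sum_{i>m}\frac{R_i}{1+g_i}\Big)^{-1},\qquad\delta_m=\max_k\big\|\mathrm{tr}(R_kQ_m)-g_k\big\|_2.$$

Fix $m\ge1$. Let $P$ be the same inverse with the term $i=m$ omitted, and let $x=h_m^HPh_m\ge0$. All these inverses have norm at most one, and $P$ is independent of $s_m$. The resolvent identity and the matrix inversion lemma give

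$$P-Q_{m-1}=\frac{Q_{m-1}R_mP}{1+g_m},\qquad P-Q_m=\frac{Ph_mh_m^HP}{1+x}. \tag{9}$$

In particular, $|P-Q_{m-1}|\le c/N$. Compare $x$ first with $\mathrm{tr}(R_mP)$, then with $\mathrm{tr}(R_mQ_{m-1})$, and then with $g_m$. By (8) and (7),

$$\|x-g_m\|_2\le\frac c{\sqrt N}+\frac{c^2}N+\delta_{m-1}\le\delta_{m-1}+\varepsilon. \tag{10}$$

Now fix any $k$, and put $y=\mathrm{tr}(R_mPR_kQ_{m-1})$ and $z=h_m^HPR_kPh_m$. By (9),

$$\mathrm{tr}(R_kQ_m)-\mathrm{tr}(R_kQ_{m-1})=\frac y{1+g_m}-\frac z{1+x}=\frac{y\,(x-g_m)}{(1+g_m)(1+x)}+\frac{y-z}{1+x}. \tag{11}$$

By (7), $|y|\le c^2/N$. Comparing both $y$ and $z$ with $\mathrm{tr}(R_mPR_kP)$, we obtain from (7) and (8)

$$\|y-z\|_2\le\frac{c^3}{N^2}+\frac{c^2}{N^{3/2}}\le\frac{c^2}N\,\varepsilon.$$

The denominators in (11) are at least one. Together with (10), this yields $\delta_m\le\delta_{m-1}+\frac{c^2}N(\delta_{m-1}+2\varepsilon)$, that is,

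$$\delta_m+2\varepsilon\le\Big(1+\frac{c^2}N\Big)(\delta_{m-1}+2\varepsilon).$$

Hence $\delta_{K-1}+2\varepsilon\le e^{c^2K/N}(\delta_0+2\varepsilon)$. For $m=K$ we have $x=\mathrm{SINR}_K$, so (10) proves the bound for user $K$. Any user can be numbered last, and renumbering does not change $\delta_0$. ∎

## Appendix B. Proof of Theorem 1

Fix a realization of the amplitudes and delays for which the empirical distributions converge to $\mu$. Let $u=(\lambda,\tau)$ range over $[0,\Lambda]\times[0,T_c]$, and put

$$u_k=(|a_k|^2,\tau_k),\qquad G(\Omega,u)=\lambda\,\Delta(\Omega,\tau)\Delta^H(\Omega,\tau).$$

The function $G$ is bounded, positive semidefinite, and continuous in $u$. For a Borel function $g(u)\ge0$, define

$$\Upsilon_g(\Omega)=\Big(\sigma^2I_r+\beta\int\frac{G(\Omega,u)}{1+g(u)}\,\mathrm d\mu(u)\Big)^{-1},\qquad(\Psi g)(u)=\frac1{2\pi}\int_{-\pi}^{\pi}\mathrm{tr}\big(G(\Omega,u)\Upsilon_g(\Omega)\big)\,\mathrm d\Omega.$$

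The positive definite solutions of (5) are exactly the functions $\Upsilon_g$ with $\Psi g=g$. For such a solution, the expression subtracted in (6) is $g(u_k)$. Since $|\Upsilon_g|\le\sigma^{-2}$, every $\Psi g$ is continuous and bounded by a constant independent of $g$.

*Existence.* Inversion reverses the order of positive definite matrices, so $g\le g'$ implies $\Psi g\le\Psi g'$. The iterates $0,\Psi0,\Psi^20,\dots$ therefore increase to a bounded limit. By bounded convergence, this limit is a fixed point of $\Psi$.

*Convergence.* Let $g$ be any fixed point. Apply Lemma 2 with $B_k=a_k\boldsymbol\Phi_k$ and $g_k=g(u_k)$. Since $|B_k|^2\le\Lambda\sup|\Delta|^2$, the constant $c$ can be chosen independently of $N$. It remains to show that $\delta_0\to0$.

Let $G_N(\Omega,u)=G(\Omega_n,u)$ for $\Omega$ in the $n$th cell. By (1), the unitary matrix $F\otimes I_r$ brings every $R_k$ to block diagonal form, with blocks $G(\Omega_n,u_k)/N$. Therefore

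$$\mathrm{tr}(R_kQ_0)=\frac1{2\pi}\int_{-\pi}^{\pi}\mathrm{tr}\big(G_N(\Omega,u_k)Y_N(\Omega)\big)\,\mathrm d\Omega,\qquad Y_N(\Omega)=\Big(\sigma^2I_r+\frac1N\sum_{i=1}^K\frac{G_N(\Omega,u_i)}{1+g(u_i)}\Big)^{-1}.$$

Since $\Phi$ is continuous almost everywhere, (2) gives

$$\sup_u|G_N(\Omega,u)-G(\Omega,u)|\to0\qquad\text{for almost every }\Omega. \tag{12}$$

For each such $\Omega$, apply assumption 3 to the continuous function $u\mapsto G(\Omega,u)/(1+g(u))$. With (12) and $K/N\to\beta$, this gives $Y_N(\Omega)\to\Upsilon_g(\Omega)$. Bounded convergence now yields

$$\delta_0\le\frac1{2\pi}\int_{-\pi}^{\pi}\sup_u\Big|\mathrm{tr}\big(G_N(\Omega,u)Y_N(\Omega)-G(\Omega,u)\Upsilon_g(\Omega)\big)\Big|\,\mathrm d\Omega\longrightarrow0.$$

Thus (6) holds for every solution of (5). Convergence in probability follows from Markov's inequality.

*Uniqueness.* Let $g$ and $g'$ be fixed points. Both approximate the same SINRs in the sense of (6), so $\max_k|g(u_k)-g'(u_k)|\to0$. As both are continuous,

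$$\int|g-g'|\,\mathrm d\mu=\lim\frac1K\sum_{k=1}^K|g(u_k)-g'(u_k)|=0.$$

Hence $\Upsilon_g(\Omega)=\Upsilon_{g'}(\Omega)$ for every $\Omega$. ∎

## Appendix C. Proof of Corollary 1

*Cell means.* Appendix B uses the continuity of $\Phi$ only to obtain (12). For $\overline{\mathcal C}_N$, take $G_N=\lambda\Delta_N\Delta_N^H$, where $\Delta_N(\Omega,\tau)$ is the mean of $\Delta(\cdot,\tau)$ over the cell containing $\Omega$. Then (12) follows from (2) and Lebesgue's differentiation theorem. The rest of the proof is unchanged.

*Toeplitz matrices.* We use the classical comparison of Toeplitz and circulant matrices (cf. [13]). Both $\mathcal T_N(f)$ and $\overline{\mathcal C}_N(f)$ are linear in $f$. By Parseval's identity and Jensen's inequality, both have spectral norm at most $\sup|f|$ and squared Frobenius norm at most $\frac N{2\pi}\int_{-\pi}^{\pi}|f|^2\,\mathrm d\Omega$.

Let $f(\Omega)=ve^{-jl\Omega}$ with $v\in\mathbb C^r$ and $l\in\mathbb Z$. The nonzero blocks of $\mathcal T_N(f)$ equal $v$ and lie at $p-q=l$. Those of $\overline{\mathcal C}_N(f)$ equal $(1+o(1))v$ and lie at $p-q\equiv l\pmod N$. Thus

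$$N^{-1/2}\big\|\mathcal T_N(f)-\overline{\mathcal C}_N(f)\big\|_F\to0.$$

Trigonometric polynomials are dense in $L^2$, so the Frobenius bound extends this limit to every $f\in L^2$, uniformly on compact subsets. The set $\{\Delta(\cdot,\tau):0\le\tau\le T_c\}$ is compact in $L^2$.

Let $R_k,Q_0$ belong to the model with cell means and $\widetilde R_k,\widetilde Q_0$ to the Toeplitz model, with the same $g_k$. The preceding bounds give $\max_k\|\widetilde R_k-R_k\|_F=o(N^{-1/2})$. By the resolvent identity,

$$\|\widetilde Q_0-Q_0\|_F\le\sigma^{-4}\sum_k\|\widetilde R_k-R_k\|_F=o(N^{1/2}).$$

Moreover, $\max_k\|R_k\|_F=O(N^{-1/2})$ and $\|\widetilde Q_0\|_F=O(N^{1/2})$. The Cauchy–Schwarz inequality gives

$$\max_k\big|\mathrm{tr}(\widetilde R_k\widetilde Q_0)-\mathrm{tr}(R_kQ_0)\big|\to0.$$

Hence $\delta_0\to0$ in the Toeplitz model as well, and Lemma 2 yields (6). ∎
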